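\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=0ex,itemsep=0ex,parsep=0ex}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\begin{document}

\title{\bf Excluding a fat $K_6$ excludes no minor\\ (up to quasi-isometry)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a graph of bounded degree that has no $3$-fat $K_6$, $K_{4,4}$ or $7\times7$ grid minor, although every graph quasi-isometric to it contains every finite graph as a $2$-fat minor. Thus the weak fat minor conjecture, which was known to fail for the $154\times154$ grid, already fails for $K_6$. In fact, all $3$-fat minors of our graph are linklessly embeddable and have treewidth at most six. The construction also shows that the weak coarse Menger conjecture fails for graphs of bounded degree.
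\end{abstract}

\section{Introduction}

A fat minor is a minor whose parts are required to lie far apart~\cite{CDNRV,BBE}. The \emph{fat minor conjecture} of Georgakopoulos and Papasoglu~\cite{GP} predicted that, for every finite graph $H$ and every $K$, the graphs with no $K$-fat $H$ minor are uniformly quasi-isometric to graphs with no $H$ minor. It holds when $H$ is $K_3$~\cite{Manning,GP}, $K_4$~\cite{AJKW}, $K_{2,t}$~\cite{ADG2t} or a disjoint union of cycles~\cite{ABBD}. Davies, Hickingbotham, Illingworth, and McCarty~\cite{DHIM} disproved it for a graph $H$ on $30$ vertices. They proposed a \emph{weak fat minor conjecture} in its place, in which the target graph need only exclude some other minor $H'$ depending on $H$.

Their theorem has since been improved in two directions. Albrechtsen, Distel, and Georgakopoulos~\cite{ADG} made $H$ small: the fat minor conjecture fails for $K_{2,2,2}$, for $K_t$ with $t\ge6$, and for $K_{s,t}$ with $s,t\ge4$. Their examples come from a family of bounded treewidth, so they do not bear on the weak conjecture. Albrechtsen and Davies~\cite{AD} disproved the weak conjecture, and with it the coarse grid conjecture of~\cite{GP}, but for a much larger $H$, the $154\times154$ grid.

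Our main result achieves both improvements at once.

\begin{thm}\label{thm:finite}
There is a constant $\Delta$ such that, for all $q,m\in\NN$, there is a finite graph $G$ of maximum degree at most $\Delta$ with the following properties.
\begin{enumerate}[\rm(i)]
\item None of $K_6$, $K_{4,4}$ and the $7\times7$ grid is a $3$-fat minor of $G$.
\item Every graph that is $q$-quasi-isometric to $G$ contains $K_m$ as a $2$-fat minor.
\end{enumerate}
\end{thm}

Since the fat minor conjecture is true for $K_4$, the only complete graph for which the weak conjecture remains undecided is $K_5$. We do not settle that case.

Theorem~\ref{thm:finite} comes from a structure theorem for all fat minors of the construction. Moreover, a single infinite graph works for every $q$ and $m$, quasi-isometries can be relaxed to coarse embeddings, and the target can be a length space.

\begin{thm}\label{thm:infinite}
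There is a connected graph $G$ of bounded maximum degree with the following properties.
\begin{enumerate}[\rm(i)]
\item Every finite $3$-fat minor of $G$ is linklessly embeddable and has treewidth at most six. If it is $4$-connected, then it is also apex and projective-planar.
\item Every graph into which $G$ coarsely embeds contains every finite graph as a $2$-fat minor.
\item For every length space $X$ into which $G$ coarsely embeds, there is an $\eps>0$ such that $X$ contains every finite graph as an $\eps$-fat minor.
\end{enumerate}
\end{thm}

So the weak conjecture fails for every graph in the Petersen family, every graph of treewidth at least seven, and every $6$-connected graph. This strengthens the main theorems of~\cite{DHIM} and~\cite{AD}, and the results of~\cite{ADG} on $K_t$ and $K_{s,t}$. It does not contain the result of~\cite{ADG} on $K_{2,2,2}$.

Nguyen, Scott, and Seymour~\cite{NSS4} disproved the weak coarse Menger conjecture using graphs that have a vertex of very large degree, and left the case of bounded degree open. We settle this too.

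\begin{thm}\label{thm:menger}
There is a constant $\Delta$ such that, for all $\ell,m\in\NN$, there is a finite graph $G$ of maximum degree at most $\Delta$ and sets $S,S'\subseteq V(G)$ with the following properties. No three $(S,S')$-paths are pairwise at distance at least $3$, and no $m$ balls of radius $\ell$ together meet every $(S,S')$-path.
\end{thm}

Like the earlier counterexamples, ours rests on an idea of Nguyen, Scott, and Seymour~\cite{NSS}: two paths can be forced to visit siblings in a deep binary tree, and no quasi-isometry can collapse the whole tree. We also iterate this idea, as is done in~\cite{NSS4,AD}. There, many trees are joined at a common root. Here, all stages of the iteration are stacked in one binary tree, and adjacent subtrees are joined by edges that reverse the order of heights. This keeps the degree bounded and makes the fat minors nearly planar.

\section{Preliminaries}

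A \emph{length space} is a metric space in which the distance between two points is the infimum of the lengths of the paths joining them. A \emph{connected set} is a path-connected subset of a length space, or a set of vertices of a graph that induces a connected subgraph.

Let $H$ be a finite graph and $K>0$. A \emph{$K$-fat model} of $H$ consists of connected sets $B_v$ for $v\in V(H)$ and $P_e$ for $e\in E(H)$, such that $P_e$ meets $B_v$ when $v$ is an end of $e$, and every other pair of these sets is at distance at least $K$. If there is such a model, then $H$ is a \emph{$K$-fat minor}. A minor of a $K$-fat minor is again a $K$-fat minor.

Let $G$ be a graph and $X$ a graph or length space. A map $\phi\colon V(G)\to X$ is a \emph{$q$-quasi-isometry} if every point of $X$ is within distance $q$ of its image and
\[
q^{-1}\dist_G(u,v)-q\le\dist_X(\phi(u),\phi(v))\le q\dist_G(u,v)+q
\]
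for all $u,v$. It is a \emph{coarse embedding} if the images of adjacent vertices are at bounded distance, and $\dist_X(\phi(u),\phi(v))\to\infty$ uniformly as $\dist_G(u,v)\to\infty$. Every quasi-isometry is a coarse embedding. When $X$ is a graph, $\phi$ takes values in $V(X)$.

The power $G^K$ is obtained from $G$ by joining all pairs of vertices at distance at most $K$. We use the following observation from the proof of \cite[Theorem~3]{DHIM}.

\begin{lem}[\cite{DHIM}]\label{lem:power}
If two connected sets of $G^K$ are at distance at least $3$ in $G^K$, then their $\lfloor K/2\rfloor$-neighbourhoods in $G$ are connected and at distance more than $K$ in $G$. In particular, every $3$-fat minor of $G^K$ is a $K$-fat minor of $G$.
\end{lem}

To \emph{glue} two graphs along a clique is to identify a clique of one with an equally large clique of the other, keeping all edges. We write $F\langle u,v,w\rangle$ for the graph obtained from $F$ by making $\{u,v,w\}$ a clique; these vertices need not be distinct. A graph is \emph{apex} if deleting some vertex leaves a planar graph.

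\section{The counterexample}

\subsection{The construction}

Let $T$ be a finite complete binary tree in which every non-leaf has a left and a right child. We call its vertices \emph{nodes}, and distance in $T$ \emph{tree distance}. Leaves have height $0$. Let $T_v$ be the set of descendants of a node $v$, including $v$. Let $\lambda_i(v)$ and $\rho_i(v)$ be the leftmost and rightmost nodes of $T_v$ at height $i$. As $i$ varies, these form the \emph{left branch} and the \emph{right branch} of $v$.

A set $I$ of pairs of integers is \emph{reversing} if it has no two members $(i,j)$ and $(i',j')$ with $i<i'$ and $j<j'$. Equivalently, $I$ is a chain in the order in which $(i,j)\preceq(i',j')$ when $i\le i'$ and $j\ge j'$.

A \emph{twisted tree} is obtained from $T$ as follows. For every node $p$ with left child $a$ and right child $b$, choose a reversing set $I_p$, possibly empty, and add the edges $\rho_i(a)\lambda_j(b)$ for $(i,j)\in I_p$. These edges are the \emph{links at $p$}. A \emph{subdivided twisted tree} arises by subdividing links any number of times. Edges of $T$ are never subdivided.

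We now define the graph $G_n$. Let $T$ have height $n^2$. If the height of $p$ lies in $(jn,(j+1)n]$, then let
\[
I_p=\{(sn,tn)\colon s,t\in\mathbb{Z}_{\ge0},\ s+t\in\{j-1,j\}\}.
\]
This set is reversing. Replace every link by a path of length $n$. A node is incident with at most two links going left and at most two going right, so $G_n$ has maximum degree at most $7$.

Next we describe the class that will contain all sufficiently fat minors of $G_n$. The \emph{strip} $\Sigma_k$ is the square of the path $y_0x_0y_1x_1\dots y_kx_k$. Take two disjoint copies of $\Sigma_k$, the second with primed vertices, and add the edges $x_ix'_j$ for $(i,j)$ in a reversing subset of $\{0,\dots,k\}^2$. We call the result an \emph{open band}. Placing $y_i,x_i,x'_i,y'_i$ at $(0,i),(1,i),(2,k-i),(3,k-i)$ gives a plane drawing in which
\begin{equation}\label{eq:order}
y_k,\ x_k,\ y'_k,\ x'_k\quad\text{lie on the outer face in this cyclic order;}
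\end{equation}
see Figure~\ref{fig:band}. A \emph{band} is obtained from an open band by identifying $x_k$ with $x'_k$ and adding the edge $y_ky'_k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=0.85]
\foreach \c in {0,1,2,3}{
  \draw (\c,0)--(\c,3);
  \foreach \i in {0,1,2,3}{\node[circle,fill,inner sep=1.3pt] at (\c,\i) {};}}
\foreach \i in {0,1,2,3}{
  \draw (0,\i)--(1,\i) (2,\i)--(3,\i);
  \draw[dotted,thick] (1,\i)--(2,\i);}
\foreach \i in {0,1,2}{
  \draw (1,\i)--(0,\i+1) (2,\i+1)--(3,\i);
  \draw[dotted,thick] (1,\i)--(2,\i+1);}
\node[above] at (0,3) {$y_k$}; \node[above] at (1,3) {$x_k$};
\node[above] at (2,3) {$x'_0$}; \node[above] at (3,3) {$y'_0$};
\node[below] at (0,0) {$y_0$}; \node[below] at (1,0) {$x_0$};
\node[below] at (2,0) {$x'_k$}; \node[below] at (3,0) {$y'_k$};
\end{tikzpicture}
\caption{An open band. The dotted edges come from the reversing set.}\label{fig:band}
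\end{figure}

Let $\B$ be the smallest minor-closed class of finite graphs that contains all bands and is closed under gluing along cliques of size at most three. It contains $K_3$, and hence every graph of treewidth at most two.

\begin{lem}\label{lem:class}
Every graph in $\B$ is linklessly embeddable and has treewidth at most six. Every $4$-connected graph in $\B$ is apex and projective-planar.
\end{lem}

\begin{proof}
By \eqref{eq:order}, deleting the identified vertex from a band leaves a planar graph. Also, the edges $x_kx'_k$ and $y_ky'_k$ can be added to an open band through a crosscap in its outer face, so bands are projective-planar. A $4$-connected minor of two graphs glued along a clique of size at most three is a minor of one of them. This proves the second statement.

Extend the reversing set of an open band to a sequence from $(k,0)$ to $(0,k)$ in which each step lowers the first coordinate or raises the second by one. We can pass through the corresponding sets $\{x_i,y_i,x'_j,y'_j\}$ by alternately adding and removing one vertex, so as to obtain a path-decomposition with bags of size at most five. Adding $x_k$ and $y_k$ to every bag shows that bands have treewidth at most six. This bound is preserved by minors and by gluing along cliques.

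Finally, we use the minor-monotone Colin de Verdi\`ere parameter $\mu$. Apex graphs have $\mu\le4$. If two graphs with $\mu\le4$ are glued along a clique of size at most three, then the result has $\mu\le4$, by the clique-sum theorem of van der Holst, Lov\'asz, and Schrijver (see~\cite{HLS}). Graphs with $\mu\le4$ are exactly the linklessly embeddable graphs~\cite{LS}.
\end{proof}

\subsection{Avoiding fat minors}

The aim of this subsection is the following structure theorem.

\begin{lem}\label{lem:avoid}
There is a constant $K$ such that every $K$-fat minor of every subdivided twisted tree belongs to $\B$.
\end{lem}

We shall build the minor from the leaves upwards. Below each node, it splits into a left half and a right half that share two vertices, and each half looks like a strip. We first make this last notion precise.

A \emph{wing} of height $k$ is obtained from $\Sigma_k$ by gluing members of $\B$ onto cliques of $\Sigma_k$. These cliques have size at most three and $\Sigma_k$ has treewidth at most two, so wings belong to $\B$. Let $u_0,\dots,u_k,z$ be vertices of a graph $F$, where $z\ne u_k$ but other coincidences are allowed. We say that $(F;u_0,\dots,u_k;z)$ is \emph{flat} if some wing of height $k$ contains an ordinary minor model of $F$ in which each $x_i$ lies in the branch set of $u_i$, and $y_k$ lies in the branch set of $z$.

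\begin{lem}\label{lem:wings}
Let $(F;u_0,\dots,u_k;z)$ be flat.
\begin{enumerate}[\rm(a)]
\item Let $(F';u'_0,\dots,u'_k;z')$ be flat, with $F'$ disjoint from $F$. Obtain $Q$ from $F\cup F'$ by adding the edges $u_iu'_j$ for $(i,j)$ in a reversing set, and obtain $Q^\circ$ from $Q$ by identifying $u_k$ with $u'_k$. Then $Q$ has no $(u_k,u'_k)$-path that is disjoint from a $(z,z')$-path, and $Q^\circ\langle u_k,z,z'\rangle\in\B$.
\item Let $F_1$ be a graph with $V(F)\cap V(F_1)=\{u_k,z\}$, and let $c\in V(F_1)$ satisfy $F_1\langle u_k,z,c\rangle\in\B$. Let $u_{k+1}\ne c$ be either $u_k$ or a new vertex, which is isolated or adjacent only to $u_k$. Then $(F\cup F_1+u_{k+1};u_0,\dots,u_{k+1};c)$ is flat.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Join the two wings by the corresponding edges $x_ix'_j$. The resulting graph $W$ contains a model of $Q$, and consists of an open band with members of $\B$ glued onto its cliques. Two paths as in the statement would give disjoint $(x_k,x'_k)$- and $(y_k,y'_k)$-paths in $W$. Replacing each excursion into a glued graph by an edge of its clique gives such paths in the open band, contrary to \eqref{eq:order}. Identifying $x_k$ with $x'_k$ in $W$ and adding $y_ky'_k$ produces a member of $\B$, which has $Q^\circ\langle u_k,z,z'\rangle$ as a minor.

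(b) Extend the strip of the wing to $\Sigma_{k+1}$. If $c\notin\{u_k,z\}$, then glue $F_1\langle u_k,z,c\rangle$ onto the triangle $x_ky_ky_{k+1}$, with $u_k,z,c$ in this order. Otherwise glue it onto the edge $x_ky_k$, and add $y_{k+1}$ to the branch set of $c$. In either case, put $x_{k+1}$ in the branch set of $u_{k+1}$.
\end{proof}

Next we record what we need from a fat model, in terms of tree distance alone. An \emph{$r$-system} in a twisted tree consists of disjoint subtrees $B_1,\dots,B_m$, which may use links, a non-empty set of \emph{marked} nodes in each $B_i$, and a set $J$ of edges, each joining marked nodes of two different subtrees. We require the following.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} Every path in $T$ of length at most $r$ between two different subtrees $B_i$ contains an edge of $J$.
\item\label{S2} If $J$ contains the edge of $T$ from a node $p$ to one of its children, then no descendant of the other child within tree distance $r$ of $p$ belongs to any $B_i$.
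\end{enumerate}
The \emph{pattern} of the system is the graph on $\{1,\dots,m\}$ in which $i$ and $i'$ are adjacent if an edge of $J$ joins $B_i$ to $B_{i'}$.

\begin{lem}\label{lem:system}
Suppose that an $r$-system has at most $\nu$ marked nodes, where $r\ge4\nu+2$. Then its pattern belongs to $\B$. Moreover, at most two of its subtrees have marked nodes on both the left and the right branch of the root.
\end{lem}

\begin{proof}
Consider all $r$-systems, in all twisted trees on $T$, that have the same set $J$ and the same marked nodes in each subtree as the given one. Choose one with the fewest nodes, and let $M=B_1\cup\dots\cup B_m\cup J$. We may assume that every link of the twisted tree lies in $M$. Conditions \ref{S1} and \ref{S2} survive the removal of nodes, so every leaf of every $B_i$ is marked.

Call a node \emph{critical} if it is marked or has degree at least three in some $B_i$. There are at most $2\nu$ critical nodes. A node $p$ is \emph{busy} if $T_p$ contains a critical node, and \emph{quiet} otherwise. If $p$ is quiet, then no edge of $J$ meets $T_p$, and every node of $M$ in $T_p$ has degree exactly two in $M$.

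\textbf{Claim 1:} If $p$ is quiet and all links at $p$ lie in the same subtree $B$, then no two of them are disjoint.

Order the links at $p$ by $\preceq$. Suppose first that two consecutive links $e$ and $f$ are disjoint. Write $f=ww'$, where $w$ is in the component of $B-f$ that contains $e$. Replace $f$ by the link from $w'$ to the end of $e$ on the same branch as $w$. The new link lies between $e$ and $f$ in the order, so we still have a twisted tree. Also, $B$ is still a tree, but now $w$ is an unmarked leaf. Deleting $w$ contradicts minimality.

So consecutive links share an end. If two links are disjoint, then there are at least three links. The first three form a path of length three, as all degrees are two. Delete its two internal nodes and join its ends by a link. This link lies between the first and the third in the order, and we again contradict minimality. This proves Claim~1.

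We now enlarge the subtrees slightly. Start with $V^+=V(M)$ and process the nodes in order of increasing height. If $p$ is busy and both its children are in $V^+$, then call $p$ \emph{closed} and put it in $V^+$. Give each $v\in V^+$ an \emph{anchor} in $V(M)\cap T_v$, as follows. If $v\in V(M)$, its anchor is $v$. Otherwise $v$ is closed, and it takes the nearer of the anchors of its children. Let $\delta(v)$ be the tree distance from $v$ to its anchor.

\textbf{Claim 2:} The anchors of a closed node and of its two children lie in the same subtree.

We first show by induction that $T_v$ contains at least $\delta(v)$ critical nodes. If $\delta(v)=1$, this holds because $v$ is busy. If $\delta(v)\ge2$, then both children of $v$ have $\delta\ge\delta(v)-1$, so $T_v$ contains at least $2(\delta(v)-1)\ge\delta(v)$ critical nodes. Hence $\delta(v)\le2\nu$ for all $v\in V^+$.

By \ref{S2}, no edge from a closed node to a child belongs to $J$, since the anchor of the other child is within tree distance $2\nu+1$ of the closed node. The three anchors in the claim are pairwise joined by paths in $T$ of length at most $4\nu+2$ that consist of such edges. So Claim~2 follows from \ref{S1}.

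Let $M^+$ be the graph on all of $V(T)$ formed by the edges of $M$ and the edges from closed nodes to their children. For a node $v$, obtain $N_v$ from $M^+[T_v]$ by contracting the edges from closed nodes to their children, and adding one isolated dummy vertex for each leaf in $T_v$. We give nodes and their images in $N_v$ the same names.

\textbf{Claim 3:} For every node $v$, of height $k$ say, there are subgraphs $N_v^\lambda,N_v^\rho$ and a vertex $z_v\ne v$ such that $N_v^\lambda\cup N_v^\rho=N_v$, $V(N_v^\lambda)\cap V(N_v^\rho)=\{v,z_v\}$, and both
\[
(N_v^\lambda;\lambda_0(v),\dots,\lambda_k(v);z_v)\quad\text{and}\quad(N_v^\rho;\rho_0(v),\dots,\rho_k(v);z_v)
\]
are flat.

If $v$ is a leaf, let $z_v$ be its dummy vertex. Now let $p$ have left child $a$ and right child $b$, both satisfying the claim. Let $Q$ be the union of $N_a^\rho$, $N_b^\lambda$ and the links at $p$. Lemma~\ref{lem:wings}(a) applies to $Q$, and $Q$ meets $N_a^\lambda\cup N_b^\rho$ exactly in $a,z_a,b,z_b$. We divide $Q$ into graphs $Q_1$ and $Q_2$ and choose a vertex $c$ such that
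\begin{equation}\label{eq:split}
Q_1\langle a,z_a,c\rangle\in\B\quad\text{and}\quad Q_2\langle b,z_b,c\rangle\in\B.
\end{equation}

\emph{Case 1: $p$ is closed.} Then $a$, $b$ and $p$ are the same vertex of $N_p$. Let $Q_1=Q^\circ$, let $Q_2$ be the edgeless graph on $\{b,z_b\}$, and let $c=z_b$. Lemma~\ref{lem:wings}(a) gives \eqref{eq:split}.

\emph{Case 2: a child of $p$ is not in $V^+$.} By symmetry, say $a\notin V^+$. Then $a$ is isolated, so $Q-a$ is the graph $Q^\circ$. Let $Q_1$ be the edgeless graph on $\{a,z_a\}$, let $Q_2=Q-a$, and let $c=z_a$. Again Lemma~\ref{lem:wings}(a) gives \eqref{eq:split}.

\emph{Case 3: $a,b\in V^+$ and $p$ is not closed.} Then $p$ is quiet, so nothing in $T_p$ has been added or contracted. In particular $a,b\in V(M)$, and by \ref{S1} they lie in the same subtree $B$. The graph $Q$ is a forest of maximum degree at most two, and it has no edge of $J$. A node of $Q$ other than $a,z_a,b,z_b$ has all its edges of $M$ in $Q$. So every component of $Q$ with an edge is a path whose ends are among these four vertices.

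Suppose that $Q$ has two disjoint paths from $\{a,z_a\}$ to $\{b,z_b\}$. By Lemma~\ref{lem:wings}(a), they join $a$ to $z_b$ and $z_a$ to $b$. Hence all four vertices lie in $B$, and therefore so do all links at $p$. But each of the two paths uses a link at $p$, which contradicts Claim~1.

By Menger's theorem, we can therefore write $Q=Q_1\cup Q_2$, where $a,z_a\in V(Q_1)$, $b,z_b\in V(Q_2)$, and $Q_1,Q_2$ have exactly one common vertex $c$. Each graph in \eqref{eq:split} has at most three vertices of degree more than two. So it has treewidth at most two, and \eqref{eq:split} holds.

In every case, put $z_p=c$, $N_p^\lambda=N_a^\lambda\cup Q_1+p$ and $N_p^\rho=N_b^\rho\cup Q_2+p$. In Cases 2 and 3, include the edge $pa$ in $N_p^\lambda$ if it lies in $M$, and likewise $pb$ in $N_p^\rho$. These graphs have union $N_p$ and meet exactly in $p$ and $c$. They are flat by \eqref{eq:split} and Lemma~\ref{lem:wings}(b). This proves Claim~3.

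Let $v$ be the root. By Claim~3, $N_v$ is a minor of two wings glued along the edge $x_ky_k$, so $N_v\in\B$. The nodes anchored in $B_i$ form a connected set of $M^+$ containing $B_i$. By Claim~2, these $m$ sets remain disjoint in $N_v$. Thus the pattern is a minor of $N_v$. Finally, any of these sets that meets both branches of $v$ contains $v$ or $z_v$, so at most two of them do.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
By the Graph Minor Theorem~\cite{RS}, there are finitely many minor-minimal graphs outside $\B$. It suffices to find a suitable $K$ for each such graph $H$. Note that $H$ has minimum degree at least three, since a vertex of degree at most two can be restored to a proper minor of $H$ by gluing on a clique and deleting edges.

Let $r=8|E(H)|+2$ and $K=14r$. Suppose that $(B_u),(P_e)$ is a $K$-fat model of $H$ in a subdivision of a twisted tree $\Gamma$. We construct an $r$-system in $\Gamma$ with pattern $H$ and at most $2|E(H)|$ marked nodes, which contradicts Lemma~\ref{lem:system}. Distances below are tree distances, which are at least the distances in the subdivided graph.

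Let $A_u$ be the set of nodes in $B_u$. It is non-empty, since three disjoint connected sets cannot all leave a subpath of the interior of a subdivided link. It is connected in $\Gamma$. For each edge $e=uv$, there is an $(A_u,A_v)$-path $W_e$ in $\Gamma$ whose internal nodes lie in $P_e$. The sets $A_u$ and the interiors of the paths $W_e$ are pairwise at distance at least $K$, except for incident pairs.

We enlarge the sets $A_u$ by treating each edge $e=uv$ as follows, always measuring from the original sets. Let $x$ be the last node of $W_e$ at distance at most $6r$ from $A_u$, and let $y$ be the next node. Let $F_e$ consist of $A_v$ and the part of $W_e$ from $y$ onwards. All of $F_e$ is at distance more than $6r$ from $A_u$. Let $R_e=s_0\dots s_\ell$ be a shortest path in $T$ from $A_u$ to $x$.
\begin{itemize}
\item If $\ell<4r$, then $xy$ is a link. Put $xy$ in $J$, assign $R_e$ to $u$, and assign $F_e$ to $v$.
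\item If $\ell\ge4r$, then some three consecutive nodes among $s_{2r-1},\dots,s_{2r+2}$ are a node $p$, its parent, and one of its children. Put the edge from $p$ to this child in $J$. Assign the part of $R_e$ before this edge to $u$, and assign the rest of $R_e$, together with $F_e$, to $v$.
\end{itemize}
Mark the ends of the edges in $J$. Each enlarged set is connected, and we take a spanning tree of it.

The new nodes assigned for $e$ are within distance $6r$ of the interior of $W_e$. So they are at distance at least $2r$ from the new nodes for any other edge, and from $A_w$ for $w\notin\{u,v\}$. It therefore remains to check \ref{S1} and \ref{S2} within $A_u\cup R_e\cup F_e$.

The nodes of this set assigned to $u$ are within distance $4r$ of $A_u$, and so are more than $2r$ from $F_e$. The nodes of $R_e$ assigned to $v$ are at distance at least $2r$ from $A_u$, and their paths in $T$ to the other part of $R_e$ use the edge in $J$. This proves \ref{S1}, and shows that the enlarged sets are disjoint. In the second case, a node within distance $r$ of $p$ has distance between $r$ and $3r+1$ from $A_u$. If it belongs to the system, it must therefore lie on $R_e$. As $R_e$ contains no descendant of the other child of $p$, \ref{S2} holds.
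\end{proof}

\subsection{Finding fat minors}

Let $X$ be a graph or a length space, and let $c,D\in\NN$. A map $\phi\colon V(G)\to X$ is \emph{$(c,D)$-controlled} if the images of adjacent vertices are joined by a path of length at most $c$, and vertices at distance at least $D$ have images at distance at least $2c+4$.

\begin{lem}\label{lem:find}
Suppose that $n\ge5D$ and $2^{n-2D}\ge n^2+2^{D+1}$, and that $\phi\colon V(G_n)\to X$ is $(c,D)$-controlled. Let $\eps=2$ if $X$ is a graph, and $\eps=2^{-D}$ otherwise. Then $X$ contains an $\eps$-fat model of $K_n$ in which every branch set meets the images of both branches of the root.
\end{lem}

The merging and skipping argument in Claim~1 below is adapted from~\cite[Section~3.3]{DHIM}. We add control of parity, which lets us permute the branch sets at will.

\begin{proof}
Call two sets in $G_n$ \emph{far} if they are at distance at least $D$. Links have length $n\ge D$, so two nodes are far exactly when their tree distance is at least $D$. A subdivided link is far from a set of nodes, or from another subdivided link, whenever its two ends are.

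For each edge of $G_n$, fix a path of length at most $c$ between the images of its ends. For a connected subgraph $A$, let $\widehat A$ be the union of $\phi(V(A))$ and the paths for the edges of $A$. This is a connected set. A subset of $X$ \emph{lies over} a set $U\subseteq V(G_n)$ if all its points are within distance $c+1$ of $\phi(U)$. Sets that lie over far sets are at distance at least $2\ge\eps$.

A node of height $jn$ has \emph{level} $j$. Let $v$ have level $j+1\ge1$, and let $w_1,\dots,w_N$ be its descendants of level $j$, from left to right. Let $U(v)$ be the set of descendants of $v$ with height in $[jn,jn+4D]$. Since $n\ge5D$, the sets $U(v)$ are pairwise far.

A \emph{route} at $v$ is a partition of $w_1,\dots,w_N$ into intervals, together with sets $U_I\subseteq U(v)$ and $Y_I\subseteq X$ for each interval $I$, such that:
\begin{itemize}
\item $U_I$ contains the \emph{ends} of $I$, that is, its first and last nodes;
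\item $Y_I$ is connected, lies over $U_I$, and contains the images of the ends of $I$;
\item if $I'\ne I$, then $\dist_X(Y_I,Y_{I'})\ge\eps$, and $U_I$ is far from the ends of $I'$.
\end{itemize}
A \emph{break} is a pair $w_i,w_{i+1}$ of nodes in different intervals.

\textbf{Claim 1:} There is a route at $v$ with at least $n^2$ breaks, and the parity of the number of breaks can be prescribed.

For a node $g\in U(v)$, let $T(g)$ be the subtree of $T$ formed by its descendants of height at least $jn$. Call $T(g)$ a \emph{block} if $g$ has height $jn+D$. A node of level $j$ is far from every block except its own.

Fix $u\in U(v)$ of height $jn+2D$. Start with the $2^D$ sets $\widehat A$, where $A$ is a block below $u$. While two of the current sets are at distance less than $\eps$, replace them by their union together with a path of length less than $\eps$ between them. In a graph this adds no vertices. In a length space there are fewer than $2^D$ steps, so all added points are within distance $1$ of the original sets that were merged. We end with connected \emph{clusters}, pairwise at distance at least $\eps$, each lying over the union of its blocks.

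Partition the level-$j$ nodes below $u$ greedily. Each interval $I$ starts at the first node not yet covered, and ends at the last node whose block is in the same cluster. Let $Y_I$ be this cluster and $U_I$ the union of its blocks. No cluster is used twice. Blocks below different nodes $u$ are far, so doing this for all $2^{n-2D}$ choices of $u$ gives a route.

Now fix $p\in U(v)$ of height $jn+3D+1$, with children $a$ and $b$. For any one $g\in\{a,b,p\}$, we may replace all intervals below $g$ by a single interval $I$, with $U_I=V(T(g))$ and $Y_I=\widehat{T(g)}$. The result is a route, because $T(g)$ is far from every block not below $g$. If there were $n_a$ intervals below $a$ and $n_b$ below $b$, then the number of intervals below $p$ can thus be any of
\[
n_a+n_b,\qquad 1+n_b,\qquad n_a+1,\qquad 1.
\]
The first three numbers are not all odd, so both parities occur. There are at least $2^{n-2D}-2^{D+1}\ge n^2$ further intervals. This proves Claim~1.

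Suppose that a route as in Claim~1 has been chosen at every node of positive level. Call $\lambda_{sn}(w)$ and $\rho_{sn}(w)$ the \emph{left port $s$} and the \emph{right port $s$} of $w$. With $v$ and $w_1,\dots,w_N$ as above, $G_n$ has a link from right port $s$ of $w_i$ to left port $t$ of $w_{i+1}$ whenever $s+t\in\{j-1,j\}$. \emph{Select} the links with $s+t=j$ if $w_i,w_{i+1}$ is a break, and those with $s+t=j-1$ if it is not.

By induction on $j$, the selected links chain the intervals of the routes at and below $v$ into $j+1$ disjoint sequences, which we call \emph{strands}. They run from the left ports $0,\dots,j$ of $v$ to its right ports $0,\dots,j$. Indeed, while passing $w_i$, there are $j$ strands that run between the ports $0,\dots,j-1$ of $w_i$, and we use these port numbers as their \emph{positions}. One more strand, in position $j$, runs along the interval containing $w_i$. At a break, position $s$ is joined to position $j-s$. Elsewhere, position $s<j$ is joined to position $j-1-s$, and the strand in position $j$ stays on its interval.

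\textbf{Claim 2:} For every permutation $\pi$ of $\{0,\dots,j\}$, the routes at and below $v$ can be chosen so that the strand starting at left port $s$ ends at right port $\pi(s)$, for all $s$.

This is trivial for $j=0$. For $j=1$, the two strands swap exactly at the breaks, so we prescribe the parity in Claim~1. Let $j\ge2$, and fix a route at $v$. By induction, we can rearrange the strands in positions $0,\dots,j-1$ arbitrarily while passing each $w_i$. So at each break we may choose which of these $j$ strands moves to position $j$. Let $\alpha$ be the strand that should end in position $j$. Choose a strand other than $\alpha$ at the penultimate break, choose $\alpha$ at the last break, and order the remaining strands while passing $w_N$. This proves Claim~2.

Now let $v$ be the root, so that $j=n-1\ge4$ and there are $n$ strands. Fix a route at $v$. Give each pair $\{\alpha,\beta\}$ of strands two consecutive breaks of its own, and use Claim~2 below $v$ as follows. At the first of these breaks, move a strand other than $\alpha$ and $\beta$ to position $j$. Arrive at the second, say $w_i,w_{i+1}$, with $\alpha$ in position $0$ and $\beta$ in position $1$. Then $\beta$ continues through left port $j-1$ of $w_{i+1}$. So the unselected link $L_{\alpha\beta}$ from right port $0$ of $w_i$ to left port $j-1$ of $w_{i+1}$ joins an end of an interval of $\alpha$ to an end of an interval of $\beta$. These intervals belong to the routes at $\rho_n(w_i)$ and at $w_{i+1}$, so different pairs use different intervals.

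Let $Z_\alpha$ be the union of the sets $Y_I$ for the intervals $I$ of $\alpha$, and the sets $\widehat L$ for the selected links $L$ of $\alpha$. This set is connected, and it contains the images of a left port and a right port of the root. By the definition of a route, and since the sets $U(\cdot)$ are pairwise far, the following pairs are at distance at least $\eps$:
\begin{itemize}
\item $Y_I$ and $Y_{I'}$, for distinct intervals $I$ and $I'$ of any routes;
\item $Y_I$ and $\widehat L$, if $L$ joins ends of two intervals other than $I$;
\item $\widehat L$ and $\widehat{L'}$, if $L$ and $L'$ join ends of intervals, and have no interval in common.
\end{itemize}
Hence the sets $Z_\alpha$ and $\widehat{L_{\alpha\beta}}$ form an $\eps$-fat model of $K_n$.
\end{proof}

\subsection{Proofs of the main theorems}

Let $K$ be an integer as in Lemma~\ref{lem:avoid}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
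Let $c=2q+1$ and $D=Kq(5q+6)$. Choose $n\ge m$ large enough for Lemma~\ref{lem:find}, and let $G=G_n^K$. Its maximum degree is at most $7^{K+1}$. By Lemmas~\ref{lem:power} and~\ref{lem:avoid}, its $3$-fat minors lie in $\B$. The graphs $K_6$ and $K_{4,4}$ are $4$-connected and not apex, and the $7\times7$ grid has treewidth seven. So (i) follows from Lemma~\ref{lem:class}. A $q$-quasi-isometry from $G$ is $(c,D)$-controlled as a map from $G_n$, so (ii) follows from Lemma~\ref{lem:find}.
\end{proof}

The same proof shows that every length space that is $q$-quasi-isometric to $G$ contains $K_m$ as a $2^{-Kq(5q+6)}$-fat minor.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Take a ray $s_0s_1\dots$ and disjoint copies of $G_1,G_2,\dots$, and join the root of $G_n$ to $s_{n^2+1}$ for each $n$. Call this graph $G_\infty$, and let $G=G_\infty^K$. The part of $G_\infty$ formed by $s_0,\dots,s_k$ and the graphs attached to them is an isometric subgraph. It becomes a subdivided twisted tree, with $s_i$ at height $i$, after attaching pendant binary trees, and this changes no distances. Every fat model of a finite graph can be taken to be finite. So (i) follows from Lemmas~\ref{lem:power}, \ref{lem:class} and~\ref{lem:avoid}.

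A coarse embedding of $G$ is $(c,D)$-controlled on $G_\infty$ for some $c$ and $D$. Hence it is $(c,D)$-controlled on every $G_n$. Applying Lemma~\ref{lem:find} for all large $n$ proves (ii) and (iii).
\end{proof}

\section{Menger's theorem in bounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Let $D=6+m^2(52\ell+1)$, and choose $n>m$ large enough for Lemma~\ref{lem:find}. Let $G=G_n^{26}$, and let $S$ and $S'$ be the left and right branches of the root. The maximum degree of $G$ is at most $7^{27}$.

Suppose that three $(S,S')$-paths in $G$ are pairwise at distance at least $3$. By Lemma~\ref{lem:power}, there are three $(S,S')$-paths in $G_n$ pairwise at distance more than $26$. Marking their ends gives a $26$-system in the underlying twisted tree, with $J=\varnothing$ and at most six marked nodes. This contradicts Lemma~\ref{lem:system}.

Now take $m$ balls of radius $\ell$ in $G$. They are balls of radius $26\ell$ in $G_n$. The subgraph of $G_n$ induced by their union has at most $m$ components, each of diameter at most $m(52\ell+1)$. Let $X$ be obtained from $G_n$ by contracting these components. The quotient map is $(1,D)$-controlled. By Lemma~\ref{lem:find}, $X$ contains $n>m$ disjoint connected sets, each meeting the images of $S$ and $S'$. One of them avoids all the contracted vertices, and so contains an $(S,S')$-path of $G$ that avoids the balls.
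\end{proof}

\section{Concluding remarks and questions}

The natural goal beyond Theorem~\ref{thm:finite} is to replace $K_6$ by $K_5$, or to disprove the coarse Kuratowski conjecture of~\cite{GP}. Our method does neither. Bands contain arbitrarily long M\"obius ladders as minors, and so $K_5,K_{3,3}\in\B$.

\begin{ques}
Is there an $m$ such that, for every $K$, the graphs with no $K$-fat $K_5$ minor are uniformly quasi-isometric to graphs with no $K_m$ minor?
\end{ques}

The same question is open for $K_{2,2,2}$, for which the original conjecture fails~\cite{ADG}.

In Theorem~\ref{thm:infinite}(i), treewidth six cannot be lowered to two, since graphs with no fat $K_4$ minor are quasi-isometric to graphs of treewidth at most two~\cite{AJKW}. We do not know the exact threshold.

\begin{ques}
What is the least $k$ for which some graph has only $3$-fat minors of treewidth at most $k$, but is not quasi-isometric to any graph that excludes a finite minor?
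\end{ques}

By the above, the answer lies between $3$ and $6$.

Finally, the two fatness parameters in Theorem~\ref{thm:infinite} cannot be brought closer together, because (ii) applies to $G$ itself. For the same reason, our graphs say nothing about the conjecture of~\cite{DHIM} on graphs that exclude a $2$-fat minor.

\end{document}
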